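\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\sD{{\mathfrak D}} \def\sH{{\mathfrak H}} \def\sK{{\mathfrak K}}
\def\sL{{\mathfrak L}} \def\sM{{\mathfrak M}} \def\sN{{\mathfrak N}}
\def\sX{{\mathfrak X}} \def\sY{{\mathfrak Y}}
\def\dC{{\mathbb C}} \def\dD{{\mathbb D}} \def\dZ{{\mathbb Z}}
\def\cC{{\mathcal C}} \def\cF{{\mathcal F}} \def\cG{{\mathcal G}}
\def\cL{{\mathcal L}} \def\cM{{\mathcal M}} \def\cO{{\mathcal O}}
\def\cU{{\mathcal U}}
\def\bJ{{\mathbf J}} \def\bS{{\mathbf S}}
\def\E{{\mathsf E}} \def\N{{\mathsf N}}
\def\ran{{\rm ran\,}} \def\rank{{\rm rank\,}}
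\def\uphar{{\upharpoonright\,}}

\begin{document}
\title[Band realizations of minimal width]{Conservative realizations of
Schur class functions by band matrices of minimal width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Block operator CMV matrices realize an operator-valued Schur class
function in terms of its Schur parameters. We include them in a family
of simple conservative realizations indexed by lattice paths, and show
that this family attains the least bandwidth possible for the Schur
class. All $q\times p$ Schur functions have simple conservative
realizations with $a$ subdiagonals and $b$ superdiagonals if and only if
$p/a+q/b\le1$. The inequality remains necessary when every metric
condition on the realization is dropped. The minimal number of diagonals
is therefore $p+q+\lceil2\sqrt{pq}\,\rceil+1$. For an individual
function the admissible pairs $(a,b)$ are determined, through an
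explicit graph, by the defect numbers of its Schur parameters. We also
find the bandwidths of every unitary operator and, up to finitely many
matrix entries, of every operator with finite rank defects.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Hilbert spaces in this paper are complex and separable, and may be
trivial. The symbols $P_\sL$, $T\uphar\sL$ and $\vee$ stand for the
orthogonal projection onto $\sL$, the restriction of $T$ to $\sL$ and the
closed linear span. For a contraction $T:\sX\to\sY$ put
$D_T=(I-T^*T)^{1/2}$ and $\sD_T=\overline{\ran}D_T$. The
\textit{elementary rotation}
\[
\bJ_T=\begin{bmatrix}T&D_{T^*}\\ D_T&-T^*\end{bmatrix}:
\sX\oplus\sD_{T^*}\to\sY\oplus\sD_T
\]
is unitary, whether or not the defect subspaces are trivial.

The \textit{Schur class} $\bS(\sM,\sN)$ consists of the holomorphic
functions on the unit disk $\dD$ whose values are contractions from
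$\sM$ to $\sN$. A \textit{system} $\{U;\sM,\sN,\sH\}$ is given by an
operator
\[
U=\begin{bmatrix}D&C\\ B&A\end{bmatrix}:\sM\oplus\sH\to\sN\oplus\sH .
\]
It is a \textit{realization} of its \textit{transfer function}
$D+\lambda C(I-\lambda A)^{-1}B$. The system is \textit{conservative} if
$U$ is unitary, and \textit{simple} if the manifolds $A^nB\sM$ and
$A^{*n}C^*\sN$, $n\ge0$, span a dense subset of $\sH$. We use the
following facts \cite{Br}, \cite{SF}. The transfer function of a
conservative system is in the Schur class. Such a system is simple
exactly when $A$ is completely non-unitary, and in general it is the
orthogonal sum of a simple system and a unitary operator. Two simple
conservative systems with the same transfer function are unitarily
equivalent.

We also use the operator Schur algorithm of Constantinescu.

\begin{theorem}[see \cite{BC}]\label{Schur}
Let $\Theta_0=\Theta\in\bS(\sM,\sN)$. The relations
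$\Gamma_n=\Theta_n(0)$ and
\begin{equation}\label{step}
\Theta_n(\lambda)=\Gamma_n+\lambda D_{\Gamma_n^*}\Theta_{n+1}(\lambda)
\bigl(I+\lambda\Gamma_n^*\Theta_{n+1}(\lambda)\bigr)^{-1}D_{\Gamma_n}
\end{equation}
uniquely determine functions
$\Theta_{n+1}\in\bS(\sD_{\Gamma_n},\sD_{\Gamma_n^*})$, $n\ge0$. The map
$\Theta\mapsto\{\Gamma_n\}$ is a bijection onto the set of all sequences
of contractions $\Gamma_0:\sM\to\sN$,
$\Gamma_{n+1}:\sD_{\Gamma_n}\to\sD_{\Gamma_n^*}$.
\end{theorem}

Such sequences are called \textit{choice sequences}, and the $\Gamma_n$
are the \textit{Schur parameters} of $\Theta$.

Cantero, Moral and Vel\'azquez \cite{CMV1} represented cyclic unitary
operators by five-diagonal matrices built from scalar Schur parameters.
In \cite{CMV2} they showed that four diagonals are not enough: a unitary
band matrix with only one subdiagonal, or only one superdiagonal, splits
into finite blocks (for tridiagonal matrices see \cite{BHJ}).
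Cruz-Barroso and Delvaux \cite{CD} allowed the scalar rotations to be
multiplied in an arbitrary order. Truncated CMV matrices are used in
\cite{AGT} as models of contractions with rank one defects, and CMV
matrices of matrix measures are treated in \cite{DPS}. Arlinski\u{\i}
\cite{Arl} proved that every $\Theta\in\bS(\sM,\sN)$ has a simple
conservative realization by the five-diagonal block operator matrix
\begin{equation}\label{cmv}
(\bJ_{\Gamma_0}\oplus\bJ_{\Gamma_2}\oplus\cdots)
(I_\sM\oplus\bJ_{\Gamma_1}\oplus\bJ_{\Gamma_3}\oplus\cdots).
\end{equation}

If $\sM=\dC^p$, $\sN=\dC^q$ and all $\|\Gamma_n\|<1$, the matrix
\eqref{cmv} has in general $3(p+q)-1$ scalar diagonals. Bases in which
the outer blocks are triangular reduce this number to $2(p+q)+1$. For
finite unitary matrices and $p=q$ this reduction was carried out by
Gemignani and Robol \cite{GR}. We know of no earlier sharp lower bound
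beyond the scalar case. The purpose of this paper is to find the
narrowest realizations.

\begin{definition}
Let $a,b\ge1$ be integers. A matrix $(X_{rs})$ is
\textit{$(a,b)$-band} if $X_{rs}=0$ whenever $r-s>a$ or $s-r>b$. It is
\textit{essentially $(a,b)$-band} if this holds with finitely many
exceptions.
\end{definition}

We apply the definition to a system with orthogonal decompositions
\begin{equation}\label{dec}
\sM=\sM_1\oplus\dots\oplus\sM_p,\qquad\sN=\sN_1\oplus\dots\oplus\sN_q
\end{equation}
and $\sH=\sH_1\oplus\sH_2\oplus\cdots$, giving $\sM_i$, $\sN_j$, $\sH_s$
the indices $i-p$, $j-q$, $s$. The main diagonal of $U$ is thus that of
$A$. If all the summands are one-dimensional, we speak of a
\textit{scalar} band realization. Our main result is the following.

\begin{theorem}\label{main}
For integers $p,q,a,b\ge1$ the following are equivalent:
\begin{enumerate}
\item $p/a+q/b\le1$;
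\item every $\Theta\in\bS(\dC^p,\dC^q)$ has a simple conservative scalar
$(a,b)$-band realization;
\item every $\Theta\in\bS(\dC^p,\dC^q)$ has a scalar essentially
$(a,b)$-band realization, which need not be conservative or even
bounded.
\end{enumerate}
The least number $a+b+1$ of diagonals with these properties is
\[
p+q+\lceil2\sqrt{pq}\,\rceil+1 .
\]
\end{theorem}

The realizations in (2) are constructed in Sections \ref{NET} and
\ref{REAL}. They are products of $p+q$ block diagonal unitary matrices
and depend only on the Schur parameters. The construction works for
arbitrary Hilbert spaces \eqref{dec} and all choice sequences, and the
theorem of \cite{Arl} is its case $p=q=1$, $a=b=2$. For scalar matrices
it improves on $2(p+q)+1$ as soon as $|\sqrt p-\sqrt q|\ge1$, and by a
factor tending to two as $q/p\to\infty$. For $p=q$ the known count
$4p+1$ turns out to be optimal. The implication (3)$\Rightarrow$(1) is
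proved in Section \ref{SHARP}.

The last two sections concern a single function or operator. In Section
\ref{GIVEN} we show, with no nondegeneracy assumption, that a
conservative band realization of a given matrix Schur function exists
exactly when a certain graph admits a suitable numbering. We do not
solve this numbering problem in closed form in all degenerate cases. A
closed formula is obtained in Section \ref{MODEL} for essentially band
matrices, and there it covers every operator with finite rank defects.
For unitary operators no exceptional entries are needed.

\section{Elementary rotations and the refined Schur parameters}\label{NET}

The two lemmas below restate the known parametrization of a block matrix
contraction by an array of contractions (see \cite{Con}). We prove them
in the form we need.

\begin{lemma}\label{two}
Let $x:\sX\to\sK$ and $y:\sY\to\sK$ be isometries and $\gamma=y^*x$. The
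relations
\[
x'D_\gamma=x-y\gamma,\qquad y'D_{\gamma^*}=y-x\gamma^*
\]
define isometries $x':\sD_\gamma\to\sK$ and $y':\sD_{\gamma^*}\to\sK$.
The rows $[\,x\ \ y'\,]$ and $[\,y\ \ x'\,]$ are isometries onto
$\ran x\vee\ran y$, and
\begin{equation}\label{rot}
[\,x\ \ y'\,]=[\,y\ \ x'\,]\,\bJ_\gamma .
\end{equation}
\end{lemma}

\begin{proof}
We have $x-y\gamma=(I-yy^*)x$ and
$(x-y\gamma)^*(x-y\gamma)=D_\gamma^2$. So $x'$ is an isometry onto
$(\ran x\vee\ran y)\ominus\ran y$, and the argument for $y'$ is the
same. The first column of \eqref{rot} is the definition of $x'$. The
second follows from $\gamma^*D_{\gamma^*}=D_\gamma\gamma^*$, which gives
$(yD_{\gamma^*}-x'\gamma^*)D_{\gamma^*}=y-x\gamma^*$.
\end{proof}

A \textit{cell} is a unit square of the lattice $\dZ^2$ carrying a
contraction $\gamma:\sX\to\sY$. Its bottom, left, top and right edges
carry the spaces $\sX$, $\sY$, $\sD_\gamma$ and $\sD_{\gamma^*}$. Thus
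$\bJ_\gamma$ acts from the bottom and right edges to the left and top
edges. A \textit{network} is a set of cells in which a common edge of
two cells carries the same space for both.

A \textit{walk} passes through a finite chain of adjacent cells. It
enters each cell through the bottom or right edge and leaves through the
left or top edge. Its \textit{weight} is the product, from right to
left, of the corresponding entries of the rotations. The \textit{walk
matrix} from one set of edges to another has as its entries the sums of
the weights of all walks between two given edges. These sums are finite.

\begin{lemma}\label{rect}
Let $\Gamma:\bigoplus_{i=1}^p\sX_i\to\bigoplus_{j=1}^q\sY_j$ be a
contraction. There is a network on the rectangle $[0,p]\times[0,q]$ with
the following properties. Its bottom edges carry $\sX_1,\dots,\sX_p$ and
its left edges carry $\sY_1,\dots,\sY_q$. The sums of its top spaces and
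of its right spaces are unitarily identified with $\sD_\Gamma$ and
$\sD_{\Gamma^*}$. Under these identifications the walk matrix across the
rectangle is $\bJ_\Gamma$.
\end{lemma}

\begin{proof}
Take the isometries
$x=\left[\begin{smallmatrix}\Gamma\\ D_\Gamma\end{smallmatrix}\right]$ and
$y=\left[\begin{smallmatrix}I\\ 0\end{smallmatrix}\right]$ into
$(\bigoplus\sY_j)\oplus\sD_\Gamma$, so that $y^*x=\Gamma$. Attach
$x\uphar\sX_i$ to the bottom edges and $y\uphar\sY_j$ to the left edges.
Once isometries are attached to the bottom and left edges of a cell,
Lemma \ref{two} defines its contraction and the isometries of its top
and right edges. This fills the rectangle.

Put $K_{ij}=\bigvee_{i'\le i}x\sX_{i'}\vee\bigvee_{j'\le j}y\sY_{j'}$. We
claim that the isometries of the horizontal and vertical edges ending at
$(i,j)$ have ranges $K_{ij}\ominus K_{i-1,j}$ and
$K_{ij}\ominus K_{i,j-1}$, respectively. This is clear on the bottom and
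left sides. If it holds for the bottom and left edges of the cell with
upper right corner $(i,j)$, their ranges span
$K_{ij}\ominus K_{i-1,j-1}$. Lemma \ref{two} then gives the claim for
the other two edges.

Hence the row $x^\sharp$ of top isometries and the row $y^\sharp$ of
right isometries are isometries onto $K_{pq}\ominus\ran y$ and
$K_{pq}\ominus\ran x$. Applying \eqref{rot} cell by cell, we get
$[\,x\ \ y^\sharp\,]=[\,y\ \ x^\sharp\,]R$, where $R$ is the walk matrix.
Lemma \ref{two} for the pair $x,y$ itself gives isometries $x',y'$ with
the same ranges as $x^\sharp,y^\sharp$. So $x'=x^\sharp\alpha$ and
$y'=y^\sharp\beta$ with unitary $\alpha,\beta$, and
$R(I\oplus\beta)=(I\oplus\alpha)\bJ_\Gamma$.
\end{proof}

Now fix a choice sequence and decompositions \eqref{dec}. Lemma
\ref{rect} applied to $\Gamma_0$ splits $\sD_{\Gamma_0}$ into $p$
summands and $\sD_{\Gamma_0^*}$ into $q$ summands. It can therefore be
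applied to $\Gamma_1$, and so on. We call the contractions in the
resulting rectangles the \textit{refined Schur parameters}. For $p=q=1$
they are the $\Gamma_n$ themselves.

For all $u,v\in\dZ$ with $u+v\ge0$, place the rectangle of
$\Gamma_{u+v}$ on
\[
[up,(u+1)p]\times[vq,(v+1)q].
\]
We call it the \textit{block} $(u,v)$, of \textit{level} $u+v$. The
blocks form a network invariant under translation by $\omega=(p,-q)$.
The bottom sides of the blocks of level $0$ carry $\sM$ and are called
\textit{input} sides. Their left sides carry $\sN$ and are called
\textit{output} sides.

Column $k$ consists of the cells with abscissae in $[k-1,k]$, and row
$l$ of those with ordinates in $[l-1,l]$. By construction, a horizontal
edge in a column $k\equiv i\pmod p$ carries a subspace of $\sM_i$, and a
vertical edge in a row $l\equiv j\pmod q$ carries a subspace of $\sN_j$.

\section{Band operator matrices and conservative realizations of the
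Schur class function}\label{REAL}

\subsection{The matrices $\cU_w$}
Let $w$ be an infinite word in the letters $\E$ and $\N$, each occurring
infinitely often. We read $\E$ as a unit step to the right and $\N$ as a
unit step up. Let $k(t)$ and $l(t)=t-k(t)$ count the letters $\E$ and
$\N$ among the first $t$ letters of $w$.

Let $\pi_0$ be the path $w$ issued from $(0,q)$, and let
$\pi_m=\pi_0+m\omega$. The $s$-th edges of all the paths $\pi_m$ carry
the same space $\sH_s$. Put $\sH_w=\bigoplus_{s\ge1}\sH_s$. The paths
$\E^pw$ and $\N^qw$ issued from the origin end with $\pi_1$ and $\pi_0$,
respectively. They carry $\sM\oplus\sH_w$ and $\sN\oplus\sH_w$, and they
bound a strip $\Sigma$ of the network.

Sweep the strip by the paths
\[
\E^pw,\ \dots,\ \E w,\ w,\ \N w,\ \dots,\ \N^qw ,
\]
all issued from the origin. If $w=\N^{c_1}\E\N^{c_2}\E\cdots$, then
\[
\E^iw=\E^{i-1}(\E\N^{c_1})(\E\N^{c_2})\cdots,\qquad
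\E^{i-1}w=\E^{i-1}(\N^{c_1}\E)(\N^{c_2}\E)\cdots .
\]
The passage from $\E\N^c$ to $\N^c\E$ consists of $c$ moves
$\E\N\to\N\E$, each across one cell. To each move we assign the rotation
of that cell. This gives a block diagonal unitary operator $\cM_i$ from
the space carried by $\E^iw$ onto the space carried by $\E^{i-1}w$. In
the same way, replacing groups $\E^c\N$ by $\N\E^c$ gives a block
diagonal unitary operator $\cL_j$ for the passage from $\N^{j-1}w$ to
$\N^jw$. Define the unitary operator
\begin{equation}\label{Uw}
\cU_w=\cL_q\cdots\cL_1\cM_1\cdots\cM_p
=\begin{bmatrix}D&C\\ B&A\end{bmatrix}:\sM\oplus\sH_w\to\sN\oplus\sH_w .
\end{equation}
Each cell of $\Sigma$ is used once. Multiplying out, we see that $\cU_w$
is the walk matrix from $\E^pw$ to $\N^qw$.

\subsection{Simple conservative realizations}

\begin{theorem}\label{real}
For every choice sequence $\{\Gamma_n\}$, all decompositions \eqref{dec}
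and every word $w$ as above, the system
$\zeta_w=\{\cU_w;\sM,\sN,\sH_w\}$ is simple and conservative. Its
transfer function has the Schur parameters $\{\Gamma_n\}$. Moreover,
\begin{equation}\label{flag}
\sH_1\oplus\dots\oplus\sH_t=
\bigvee_{up+i\le k(t)}A^uB\sM_i\ \vee\bigvee_{vq+j\le l(t)}A^{*v}C^*\sN_j ,
\end{equation}
where $u,v\ge0$, $1\le i\le p$, $1\le j\le q$.
\end{theorem}

\begin{proof}
The paths $\pi_m$ cut the network into the strips $\Sigma+m\omega$. The
strip $\Sigma+m\omega$ is bounded by $\pi_{m+1}$, $\pi_m$ and the input
and output sides of the block $(m,-m)$. A walk can pass from this strip
only to $\Sigma+(m-1)\omega$, and does so by crossing $\pi_m$. Cutting
walks at these crossings, we obtain:
\begin{enumerate}
\item[(a)] $A^uB$ is the walk matrix from the input side of the block
$(u,-u)$ to $\pi_0$;
\item[(b)] $CA^v$ is the walk matrix from $\pi_0$ to the output side of
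the block $(-v-1,v+1)$;
\item[(c)] the $n$-th Taylor coefficient of the transfer function is the
walk matrix from the input side of the block $(n,-n)$ to the output side
of the block $(0,0)$.
\end{enumerate}

Let $\Psi_n$ be the transfer function of the system constructed from
$\Gamma_n,\Gamma_{n+1},\dots$, that is, from the part of the network of
levels at least $n$. It belongs to the Schur class. A walk in (c) passes
exactly $n$ times from a block to the block above it. So $\Psi_0$ is the
sum over all walks from the input sides to a fixed output side, with a
factor $\lambda$ for each such passage.

Group the walks according to the sequence of blocks they visit. By Lemma
\ref{rect}, crossing a block of level $0$ contributes an entry of
$\bJ_{\Gamma_0}$. Walks which stay in one block contribute $\Gamma_0$.
Any other walk first leaves level $0$ through a top side, which gives
$\lambda D_{\Gamma_0}$. It then makes an excursion in the levels at
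least $1$, which gives $\Psi_1$, and returns to level $0$ through a
right side. After that it either ends, which gives $D_{\Gamma_0^*}$, or
begins another excursion, which gives $-\lambda\Gamma_0^*$. Hence
\[
\Psi_0=\Gamma_0+\lambda D_{\Gamma_0^*}\Psi_1
\sum_{m\ge0}(-\lambda\Gamma_0^*\Psi_1)^mD_{\Gamma_0}
\]
as power series, and therefore in $\dD$. The same argument applies at
every level, so the functions $\Psi_n$ satisfy \eqref{step}. By Theorem
\ref{Schur}, $\Psi_0$ has the Schur parameters $\{\Gamma_n\}$.

We prove \eqref{flag} by induction on $t$. Suppose the $t$-th edge of
$\pi_0$ is horizontal. It lies in the column $k(t)=up+i$. A walk from
the input edge of this column never enters a column with a larger
number, so it can reach only the first $t$ edges of $\pi_0$. Only the
vertical walk reaches the $t$-th edge. Its weight is a product of
operators $D_\gamma$ and has dense range in $\sH_t$. By (a), $A^uB\sM_i$
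lies in $\sH_1\oplus\dots\oplus\sH_t$ and its projection onto $\sH_t$ is
dense, as required.

If the $t$-th edge is vertical, it lies in the row $q+l(t)$, where
$l(t)=vq+j$. A walk from $\pi_0$ to the output edge of this row starts
on one of the first $t$ edges, and only the horizontal walk starts on
the $t$-th. The adjoint of its weight is a product of operators
$D_{\gamma^*}$ with dense range in $\sH_t$. By (b), the same conclusion
holds for $A^{*v}C^*\sN_j$. This proves \eqref{flag}, and simplicity
follows.
\end{proof}

\subsection{The width of the band}

\begin{theorem}\label{band}
Let $p/a+q/b\le1$ and define $w$ by $k(t)=\lfloor tp/a\rfloor$. Then
$\cU_w$ is $(a,b)$-band. Thus every $\Theta\in\bS(\sM,\sN)$ has a simple
conservative $(a,b)$-band realization with respect to any decompositions
\eqref{dec}. If all $\sM_i$ and $\sN_j$ have dimension at most one, then
so do all $\sH_s$.
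\end{theorem}

\begin{proof}
Since $0<p/a<1$, both letters occur infinitely often in $w$. We have
$l(t)=\lceil t(1-p/a)\rceil$ and $b(1-p/a)\ge q$. Therefore
\begin{equation}\label{window}
k(t+a)\ge k(t)+p,\qquad l(t+b)\ge l(t)+q\qquad(t\ge0).
\end{equation}
Put $k(t)=l(t)=t$ for $t<0$. As $k$ and $l$ increase by at most one at
each step, the first inequality extends to $t\ge1-p$ and the second to
$t\ge1-q$.

Suppose there is a walk from the edge of index $s$ of $\E^pw$ to the
edge of index $r$ of $\N^qw$. It stays in the columns with numbers at
most $p+k(s)$. If $r\ge1$, its last cell is in the column $k(r-1)+1$, so
$k(r-1)<k(s)+p$. By \eqref{window}, this excludes $r>s+a$.

Similarly, the walk stays in the rows with numbers at most $q+l(r)$. If
$s\ge1$, its first cell is in the row $l(s-1)+1$, so $l(s-1)<l(r)+q$.
This excludes $s>r+b$.

The remaining assertions follow from Theorems \ref{Schur} and \ref{real}
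and from the last sentence of Section \ref{NET}.
\end{proof}

Deleting the trivial summands $\sH_s$ does not widen the band. This
proves the implication (1)$\Rightarrow$(2) of Theorem \ref{main}.

\begin{example}
Let $p=q=1$. The word $\E\N\E\N\cdots$ gives \eqref{cmv}, and the word
$\N\E\N\E\cdots$ gives the second block operator CMV matrix of
\cite{Arl}. Isometric and co-isometric Schur parameters need no separate
treatment. For scalar functions, general words give the snake-shaped
matrices of \cite{CD}.
\end{example}

\begin{example}
Let $\sM=\dC$, $\sN=\dC^2$ and $\|\Gamma_n\|<1$ for all $n$. The refined
parameters are numbers $\gamma_1,\gamma_2,\dots\in\dD$, and under our
identifications
\[
\Gamma_n=\begin{bmatrix}\gamma_{2n+1}\\
\gamma_{2n+2}\sqrt{1-|\gamma_{2n+1}|^2}\end{bmatrix}.
\]
For $(a,b)=(2,4)$ we have $w=\N\E\N\E\cdots$ and
\[
\cU_w=(I_2\oplus\bJ_{\gamma_3}\oplus\bJ_{\gamma_6}\oplus\cdots)
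(1\oplus\bJ_{\gamma_2}\oplus\bJ_{\gamma_5}\oplus\cdots)
(\bJ_{\gamma_1}\oplus\bJ_{\gamma_4}\oplus\cdots).
\]
\end{example}

\begin{example}
The word $\E^p\N^q\E^p\N^q\cdots$ satisfies \eqref{window} with
$a=b=p+q$. It gives the block CMV matrix with triangular outer blocks.
For $p=1$, $q=100$ this matrix has $203$ diagonals, while \eqref{cmv}
has $302$. Theorem \ref{band} with $(a,b)=(11,110)$ gives $122$.
\end{example}

\begin{remark}
Finding a word that satisfies \eqref{window} is a pinwheel scheduling
problem with two tasks. Its solution by a balanced word is well known,
see \cite{HRTV}, \cite{BL}. Networks of rotations appear in connection
with Schur parameters in \cite{KB} and \cite{Con}.
\end{remark}

\section{Realizations without metric conditions}\label{SHARP}

In this section a \textit{realization} of a $q\times p$ power series
$\Theta=\sum\theta_n\lambda^n$ is any scalar essentially band matrix
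$\left[\begin{smallmatrix}D&C\\ B&A\end{smallmatrix}\right]$ with
$\theta_0=D$ and $\theta_n=CA^{n-1}B$ for $n\ge1$. The products involve
only finite sums, so boundedness is not needed. Finite matrices are
padded with zeros.

\begin{theorem}\label{sharp}
Let $p/a+q/b>1$, and let
\begin{equation}\label{lac}
\Theta(\lambda)=\Phi(\lambda)+\sum_{\nu\ge1}c_\nu\lambda^{\nu!}E_\nu ,
\end{equation}
where $\Phi$ is a polynomial, all $c_\nu\ne0$, and $E_\nu$ runs
cyclically through the $q\times p$ matrix units. Then $\Theta$ has no
essentially $(a,b)$-band realization.

Moreover, the functions having such a realization with bounded entries
form a set of first category in the compact space $\bS(\dC^p,\dC^q)$,
taken with the topology of locally uniform convergence.
\end{theorem}

\begin{proof}
Suppose there is a realization. Choose $c\ge\max(a,b)$ larger than all
indices of the exceptional entries. The columns of $A^uB$ are supported
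in $[1,c+ua]$, and the rows of $CA^v$ in $[1,c+vb]$. For $N\ge1$ put
\[
\cC=\begin{bmatrix}B&AB&\cdots&A^{bN-1}B\end{bmatrix},\qquad
\cO=\begin{bmatrix}C\\ \vdots\\ CA^{aN-1}\end{bmatrix}.
\]
We may regard $\cC$ as having $c+abN$ rows and $\cO$ as having $c+abN$
columns.

The columns of $\cC$ are linearly independent. Indeed, if
$\sum_uA^uB\xi_u=0$, then $\sum_u\theta_{u+v+1}\xi_u=0$ for all $v\ge0$.
Fix $u$ and take $v=\nu!-u-1$ with $\nu$ large. The gaps in \eqref{lac}
leave only the term $c_\nu E_\nu\xi_u$. So $E_\nu\xi_u=0$ for all large
$\nu$, and $\xi_u=0$. In the same way the rows of $\cO$ are independent.
Sylvester's rank inequality gives
\[
\rank\cO\cC\ge(pb+qa-ab)N-c\ge N-c .
\]

On the other hand, $\cO\cC$ is the block Hankel matrix
$(\theta_{u+v+1})$, $v<aN$, $u<bN$. Take
$N=\lfloor(\nu+1)!/(a+b)\rfloor$ with $\nu$ large. Then
$u+v+1<(\nu+1)!$, so only the blocks with $u+v+1\le\nu!$ can be nonzero.
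Hence $\rank\cO\cC\le p\,\nu!=o(N)$, a contradiction.

For the last assertion, let $\mathcal R_c$ be the set of Schur functions
with a realization whose entries, and the indices of whose exceptional
entries, are bounded by $c$. Each Taylor coefficient is then a fixed
polynomial in finitely many entries. A diagonal argument shows that
$\mathcal R_c$ is closed. Polynomials with $\|\Phi\|_\infty<1$ are dense
in the Schur class, and hence so are the Schur functions of the form
\eqref{lac}. Thus every $\mathcal R_c$ is nowhere dense.
\end{proof}

The function \eqref{lac} can be taken entire and arbitrarily small on
$\dD$.

\begin{proof}[Proof of Theorem \ref{main}]
We have proved (1)$\Rightarrow$(2). The implication (2)$\Rightarrow$(3)
is trivial, and (3)$\Rightarrow$(1) follows from Theorem \ref{sharp}.
Condition (1) says that $a-p$ and $b-q$ are positive integers with
product at least $pq$. Two such integers with sum $S>0$ exist if and only
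if $\lfloor S^2/4\rfloor\ge pq$, that is, $S\ge2\sqrt{pq}$.
\end{proof}

\section{Band realizations of a given function (the degenerate
cases)}\label{GIVEN}

Let $\dim\sM=p$, $\dim\sN=q$ and $\Theta\in\bS(\sM,\sN)$. Put
\[
p_{-1}=p,\quad q_{-1}=q,\quad p_n=\dim\sD_{\Gamma_n},\quad
q_n=\dim\sD_{\Gamma_n^*}.
\]
These sequences are nonincreasing; denote their limits by $p_\infty$ and
$q_\infty$. Since $\bJ_{\Gamma_n}$ is unitary,
$p_{n-1}-p_n=q_{n-1}-q_n$.

For a conservative realization of $\Theta$ put
\[
F_n=\sum_{u<n}A^uB\sM,\qquad G_n=\sum_{v<n}A^{*v}C^*\sN .
\]
These spaces lie in the simple part of the system, which is unitarily
equivalent to $\zeta_w$. So \eqref{flag}, for a word beginning with
$\E^{np}\N^{mq}$, gives
\begin{equation}\label{dim}
\dim(F_n+G_m)=p_0+\dots+p_{n-1}+q_n+\dots+q_{n+m-1}.
\end{equation}

Let $\cG(\Theta)$ be the directed graph with the following components:
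\begin{itemize}
\item for each $n\ge0$, $p_{n-1}-p_n$ paths from an \textit{initial}
vertex to a \textit{terminal} vertex through $n$ \textit{inner}
vertices;
\item $p_\infty$ infinite paths leaving an initial vertex;
\item $q_\infty$ infinite paths entering a terminal vertex.
\end{itemize}
It has $p$ initial and $q$ terminal vertices; all the others are inner.

\begin{theorem}\label{graph}
The following are equivalent:
\begin{enumerate}
\item $\Theta$ has a conservative scalar $(a,b)$-band realization, for
some orthonormal bases of $\sM$ and $\sN$;
\item $\Theta$ has a simple realization of this kind;
\item one can number the initial vertices of $\cG(\Theta)$ by
$1-p,\dots,0$, the terminal vertices by $1-q,\dots,0$, and the inner
vertices by distinct positive integers, so that $-b\le r-s\le a$
whenever an arc goes from a vertex numbered $s$ to a vertex numbered
$r$.
\end{enumerate}
\end{theorem}

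\begin{proof}
Take any conservative realization, and put $F_\infty=\bigcup F_n$ and
$F=\bigcup(F_n+G_n)$. Since $U$ is unitary,
\[
AG_n\subset G_n+F_1,\qquad A^*F_n\subset F_n+G_1 .
\]
So $U$ maps $\sM\oplus F$ onto $\sN\oplus F$.

\textit{Step 1.} We construct vectors $x_z\in\sM\oplus F$ for the
non-terminal vertices $z$, and $y_z\in\sN\oplus F$ for the non-initial
ones, with these properties:
\begin{itemize}
\item $Ux_z=y_{z'}$ for every arc $z\to z'$;
\item the initial $x_z$ form a basis of $\sM$, and the terminal $y_z$
form a basis of $\sN$;
\item for inner $z$ the vectors $x_z$ and $y_z$ have the same state
component $h_z$, and the $h_z$ form a linear basis of $F$.
\end{itemize}
The construction follows that of the Brunovsk\'y form \cite{Bru}.

The subspaces $\sM^{(n)}=\{\xi:A^nB\xi\in F_n\}$ increase, and
$\sM/\sM^{(n)}\cong F_{n+1}/F_n$ has dimension $p_n$. Choose a basis of
$\sM$ containing a basis of each $\sM^{(n)}$. For a basis vector $\xi$,
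let $n(\xi)\le\infty$ be the least $n$ with $\xi\in\sM^{(n)}$.

Run the system from the zero state with first input $\xi$. If
$n(\xi)=n<\infty$, choose the next $n$ inputs so that the state after
$n+1$ steps is zero. Otherwise let all further inputs be zero. The
successive input--state and output--state pairs are the vectors $x_z$
and $y_z$ along a finite or an outgoing path. The $j$-th state is
congruent to $A^{j-1}B\xi$ modulo $F_{j-1}$. Hence the $j$-th states
with $n(\xi)\ge j$ form a basis of $F_j$ modulo $F_{j-1}$, and all the
$h_z$ obtained so far form a basis of $F_\infty$.

The vectors $x_z$ obtained so far are independent, and therefore so are
the terminal vectors $y_z$. The latter span a subspace $\sN'$ of
dimension $p-p_\infty=q-q_\infty$, and $C^*\sN'\subset F_\infty$.
Complete them to a basis of $\sN$ by $q_\infty$ vectors $\eta$. From
each $\eta\oplus0$ run the system backwards, with all earlier outputs
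zero. This gives the incoming paths, with states $A^{*v}C^*\eta$,
$v\ge0$. Since $A^*F_\infty\subset F_\infty+G_1$, induction shows that
the $mq_\infty$ states with $v<m$ span $G_m$ modulo $F_\infty$. By
\eqref{dim} with $n$ large, this quotient has dimension $mq_\infty$. So
these states are independent modulo $F_\infty$, and Step 1 is complete.

\textit{Step 2: (1) implies (3).} In a band realization the vectors of
$F$ have finitely many nonzero coordinates. Let $X_t\subset\sM\oplus F$
and $Y_t\subset\sN\oplus F$ consist of the vectors whose coordinates of
index greater than $t$ vanish. Their dimensions grow by at most one when
$t$ grows by one. For $t\ge0$ we have $X_t=\sM\oplus V_t$ and
$Y_t=\sN\oplus V_t$ with the same $V_t$, and $V_0=\{0\}$. The band
condition gives
\begin{equation}\label{incl}
UX_t\subset Y_{t+a},\qquad U^*Y_t\subset X_{t+b}\qquad(t\in\dZ).
\end{equation}

Order the vertices component by component, and within a component in
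the direction of the arcs. The \textit{leading vertex} of a nonzero
vector is the last one occurring in its expansion in the basis
$\{x_z\}$, $\{y_z\}$ or $\{h_z\}$. The nonzero vectors of a
finite-dimensional subspace have as many different leading vertices as
its dimension. Consequently the leading vertices of $\sM\oplus V_t$ are
the initial vertices together with those of $V_t$. The same holds for
$\sN\oplus V_t$ and the terminal vertices.

Number a vertex by the least $t$ for which it is a leading vertex of
$X_t$, or of $Y_t$. For inner vertices the two rules agree, and the
numbers have the ranges required in (3). The operator $U$ shifts
coordinates along the arcs, and this shift preserves the order. So $U$
and $U^*$ take leading vertices to leading vertices, and \eqref{incl}
gives $r\le s+a$ and $s\le r+b$ for every arc.

\textit{Step 3: (3) implies (2).} Closing gaps in the numbering of the
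inner vertices preserves (3), so assume there are none. Apply Step 1 to
a simple conservative realization; then $F$ is dense in $\sH$. Let $X_t$
and $Y_t$ be spanned by the $x_z$ and the $y_z$ with numbers at most
$t$. They satisfy \eqref{incl}. Orthonormalize separately the initial
$x_z$, the terminal $y_z$ and the $h_z$, in the order of their numbers.
Then $X_t$ and $Y_t$ become coordinate subspaces, and \eqref{incl} says
that $U$ is $(a,b)$-band.

The implication (2)$\Rightarrow$(1) is trivial.
\end{proof}

When the first Schur parameters are strict contractions, the criterion
reduces to the inequality of Theorem \ref{main}.

\begin{corollary}
Suppose $\|\Gamma_n\|<1$ for $n<a+b$. Then $\Theta$ has a conservative
scalar $(a,b)$-band realization if and only if $p/a+q/b\le1$.
\end{corollary}

\begin{proof}
In such a realization $F_b+G_a$ lies in the span of the first $ab$ basis
vectors of $\sH$. By \eqref{dim} its dimension is $pb+qa$. The converse
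is Theorem \ref{band}.
\end{proof}

\section{Band matrix models for unitary operators and
contractions}\label{MODEL}

Let $T$ be a bounded operator in $H$, not necessarily a contraction, for
which
\[
\sD=\ran(I-T^*T),\qquad\sD_*=\ran(I-TT^*)
\]
are finite-dimensional. Put $F_n=\sum_{i<n}T^i\sD_*$ and
$G_n=\sum_{i<n}T^{*i}\sD$. The numbers $\dim F_{n+1}/F_n$ and
$\dim G_{n+1}/G_n$ are nonincreasing; let $p_\infty$ and $q_\infty$ be
their limits. For the state operator of a conservative system we have
$\sD_*=\ran B$ and $\sD=\ran C^*$, so this agrees with the notation of
Section \ref{GIVEN}.

From $T\sD\subset\sD_*$ and $T^*\sD_*\subset\sD$ we get
\begin{equation}\label{inv}
TG_n\subset G_n+F_1,\qquad T^*F_n\subset F_n+G_1 .
\end{equation}
So $H_0=\bigvee_n(F_n+G_n)$ reduces $T$, and $W=T\uphar H_0^\perp$ is the
largest unitary part of $T$.

Let $\mu\in\{0,1,\dots,\infty\}$ be the spectral multiplicity of the
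continuous part of $W$, that is, the least dimension of a cyclic
subspace for that part. Put $\varepsilon=0$ if $\mu=\infty$ or
\[
\sum_{|\zeta|=1}\max\{\dim\ker(W-\zeta I)-\mu,\,0\}<\infty ,
\]
and $\varepsilon=1$ otherwise. For finite $\mu$, the spectral theorem
shows that $\varepsilon=0$ exactly when the restriction of $W$ to some
reducing subspace of finite codimension has a cyclic subspace of
dimension at most $\mu$.

\begin{theorem}\label{oper}
The operator $T$ has an essentially $(a,b)$-band matrix in some
orthonormal basis $e_1,e_2,\dots$ if and only if
\begin{equation}\label{crit}
\frac{p_\infty+\mu}{a}+\frac{q_\infty+\mu}{b}
+\frac{\varepsilon}{\max(a,b)}\le1 .
\end{equation}
If $T$ is a contraction with $p_\infty=\dim\sD_*$ and
$q_\infty=\dim\sD$, the word ``essentially'' can be omitted.
\end{theorem}

\begin{proof}
If $T$ has an essentially band matrix, the finite combinations of the
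basis vectors form a dense manifold $\cF$ invariant under $T$ and $T^*$.
As $\sD$ and $\sD_*$ are finite-dimensional,
\begin{equation}\label{finite}
\sD=(I-T^*T)\cF\subset\cF,\qquad\sD_*=(I-TT^*)\cF\subset\cF .
\end{equation}

\textit{Necessity.} We may assume $\dim H=\infty$. Let $\Pi$ be the
projection onto the continuous subspace of $W$, and let $m\le\mu$ be
finite. There are $h_1,\dots,h_m\in\cF$ such that the vectors
$W^n\Pi h_j$, $n\in\dZ$, $j\le m$, are linearly independent.

Indeed, suppose a maximal family of this kind has fewer than $\mu$
members, and let $L$ be the closed span of the corresponding vectors
$W^n\Pi h_j$. For each $h\in\cF$ there is a nonzero Laurent polynomial
$\phi$ with $\phi(W)\Pi h\in L$. Since $L$ reduces $W$ and $\phi(W)$ is
injective on $\ran\Pi$, we get $\Pi h\in L$. Hence $L=\ran\Pi$, contrary
to the definition of $\mu$.

Let $M\subset\cF$ be the smallest manifold invariant under $T$ and $T^*$
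that contains $\sD$, $\sD_*$ and the $h_j$. Put
\[
M_x=M\cap{\rm span}\{e_1,\dots,e_x\},\quad d(x)=\dim M_x,\quad
\hat p=p_\infty+m,\quad\hat q=q_\infty+m .
\]
Choose $n_0$ so that for $x\ge n_0$ the space $M_x$ contains $\sD$,
$\sD_*$ and the $h_j$, and
\[
TM_x\subset M_{x+a},\qquad T^*M_x\subset M_{x+b}.
\]
All indices below are at least $n_0$.

If $\dim(M_x+TM_x)=d(x)+\delta$, then
$\dim\sum_{i<N}T^iM_x\le d(x)+N\delta$. But this sum contains $F_N$,
which is annihilated by $\Pi$, and the vectors $T^ih_j$, $i<N$. So its
dimension is at least $N\hat p$. Letting $N\to\infty$, and arguing in
the same way for $T^*$, we obtain
\begin{equation}\label{flux}
\dim(M_x+TM_x)\ge d(x)+\hat p,\qquad\dim(M_x+T^*M_x)\ge d(x)+\hat q .
\end{equation}

Put $\rho(x,y)=\dim Y$, where $Y=M_x+TM_y$, and let $Y'=T^*M_x+M_y$.
Then $TY'\subset Y$ and $T^*Y\subset Y'$, and the induced maps between
$H/Y'$ and $H/Y$ are mutually inverse. Therefore $\dim Y'-\dim Y$ is the
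Fredholm index of $T$, which we denote by $-\kappa$. Together with
\eqref{flux} this gives
\begin{equation}\label{values}
\begin{aligned}
\rho(x+a,x)&=d(x+a),&\qquad\rho(x,x)&\ge d(x)+\hat p,\\
\rho(x-b,x)&=d(x)+\kappa,&\rho(x,x)&\ge d(x)+\hat q+\kappa .
\end{aligned}
\end{equation}

For $x\le x'$ and $y\le y'$, the spaces $M_x+TM_{y'}$ and $M_{x'}+TM_y$
have the sum $M_{x'}+TM_{y'}$, and both contain $M_x+TM_y$. Hence $\rho$
satisfies the Monge inequality
\[
\rho(x,y)+\rho(x',y')\le\rho(x,y')+\rho(x',y).
\]
Removing inversions one at a time, we get
$\sum\rho(x,x)\le\sum\rho(\sigma(x),x)$ for every permutation $\sigma$
of a finite set of indices.

For $n\ge n_0+b$ take the set $\{n-b,\dots,n+a-1\}$, with
$\sigma(x)=x+a$ for $x<n$ and $\sigma(x)=x-b$ for $x\ge n$. Use the
first line of \eqref{values} for $x<n$ and the second for $x\ge n$. The
terms with $\kappa$ cancel, and we obtain
\begin{equation}\label{key}
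b\hat p+a\hat q\le\sum_{x=n-b}^{n-1}\bigl(d(x+a)-d(x)\bigr).
\end{equation}
The right side is at most $ab$. So $\mu<\infty$, and we now take
$m=\mu$. This proves \eqref{crit} when $\varepsilon=0$.

Let $\varepsilon=1$. If $d(n)=d(n-1)+1$ for all large $n$, then $M$ has
finite codimension in $\cF$. In that case $\overline M\ominus H_0$ is a
reducing subspace of $W$ of finite codimension, generated by the
projections of $h_1,\dots,h_\mu$ onto $H_0^\perp$. This contradicts
$\varepsilon=1$. So $d(n)=d(n-1)$ for some $n\ge n_0+b$. For this $n$,
the $\min(a,b)$ terms of \eqref{key} with $x\ge n-a$ are at most $a-1$.
Thus $b\hat p+a\hat q\le ab-\min(a,b)$, which is \eqref{crit}.

\textit{Sufficiency, first step.} Let $T$ be a contraction, and suppose
\eqref{crit} holds with $\dim\sD_*$ and $\dim\sD$ in place of $p_\infty$
and $q_\infty$. We show that $T$ has an $(a,b)$-band matrix; this will
also prove the last assertion of the theorem. Put $p=\dim\sD_*+\mu$ and
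$q=\dim\sD+\mu$. Write $H_0^\perp=H_1\oplus H_2$ with reducing summands,
such that $W\uphar H_1$ has a cyclic subspace $\sL$ of dimension at most
$\mu$, while $H_2$ has an orthonormal basis of eigenvectors. We take
$H_2$ finite-dimensional if $\varepsilon=0$.

Suppose $p,q\ge1$. The orthogonal sum of $W\uphar H_1$ and
\[
\begin{bmatrix}-T^*&D_T\\ D_{T^*}&T\end{bmatrix}:
\sD_*\oplus H_0\to\sD\oplus H_0
\]
defines a conservative system with input space $\sD_*\oplus\sL$, output
space $\sD\oplus\sL$ and state space $H_0\oplus(H_1\ominus\sL)$. It is
simple, because a unitary part of its state operator would be a unitary
part of $T$ inside $H_1\ominus\sL$.

Split the input and output spaces into $p$ and $q$ summands of dimension
at most one, with the same basis of $\sL$ in the last places. If
$\varepsilon=1$, put one more trivial summand at the front of the output
space when $a\le b$, and of the input space when $a>b$. By our
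assumption Theorem \ref{band} applies, and the system is unitarily
equivalent to the one constructed there. This gives an $(a,b)$-band
matrix of $T\uphar(H_0\oplus H_1)$ with respect to
$\sL\oplus\sH_1\oplus\sH_2\oplus\cdots$.

If $\varepsilon=0$, put the eigenvectors spanning $H_2$ in front. If
$\varepsilon=1$, infinitely many $\sH_s$ are trivial, since $\pi_0$
crosses infinitely many rows or columns of the added summand. Put the
eigenvectors in those places. Finally, delete the remaining trivial
summands.

If $q=0$, then $\mu=0$ and $T\uphar H_0$ is a unilateral shift of
multiplicity $p$, where $p+\varepsilon\le a$. List its standard basis in
the natural order. Put the eigenvectors in front if $\varepsilon=0$, and
one after every $p$ basis vectors if $\varepsilon=1$; for $p=0$ the
operator is diagonal. The case $p=0$ follows by taking adjoints.

\textit{Sufficiency, second step.} For general $T$ take $n\ge1$ so large
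that the limits $p_\infty$ and $q_\infty$ are attained. Put $X=F_n+G_n$
and write
\[
T=\begin{bmatrix}D'&C'\\ B'&T'\end{bmatrix}\quad\text{on }X\oplus X^\perp .
\]
By \eqref{inv}, $\rank B'\le p_\infty$ and $\rank C'\le q_\infty$. Since
$X\supset\sD+\sD_*$,
\[
I-T'T'^*=B'B'^*,\qquad I-T'^*T'=C'^*C' .
\]
So $T'$ is a contraction whose defect numbers are at most $p_\infty$ and
$q_\infty$. A reducing subspace on which $T'$ is unitary is annihilated
by $B'^*$ and $C'$, and hence reduces $T$. Thus the unitary part of $T'$
is again $W$.

By the first step $T'$ has an $(a,b)$-band matrix. By \eqref{finite} for
$T'$, the ranges of $B'$ and $C'^*$ lie in the span of finitely many
basis vectors. Putting a basis of $X$ in front gives an essentially
$(a,b)$-band matrix of $T$.
\end{proof}

\begin{corollary}
A function $\Theta\in\bS(\dC^p,\dC^q)$ has a conservative scalar
essentially $(a,b)$-band realization if and only if
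\[
\frac1a\lim_{n\to\infty}\dim\sD_{\Gamma_n}
+\frac1b\lim_{n\to\infty}\dim\sD_{\Gamma_n^*}\le1 .
\]
\end{corollary}

\begin{proof}
Apply Theorem \ref{oper} to the state operator, using \eqref{dim}. For a
simple realization $\mu=\varepsilon=0$, and by \eqref{finite} the
operators $B$ and $C$ have finitely many nonzero entries.
\end{proof}

\begin{corollary}\label{unit}
A unitary operator has an $(a,b)$-band matrix in some orthonormal basis
$e_1,e_2,\dots$ if and only if
\[
\frac\mu a+\frac\mu b+\frac{\varepsilon}{\max(a,b)}\le1 .
\]
\end{corollary}

\begin{remark}
For $a=1$ or $b=1$, Corollary \ref{unit} says that the spectrum must be
pure point, as proved in \cite{CMV2}. The term with $\varepsilon$ can
change the answer. A unitary operator with simple continuous spectrum
needs five diagonals, but after an eigenvalue of infinite multiplicity
is added it needs seven. This does not conflict with the five-diagonal
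representation of an arbitrary unitary operator in \cite{CMV2}. That
representation is an orthogonal sum of several matrices, whereas our
bases are single sequences.
\end{remark}

\end{document}
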